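\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hn}{\hat{\nabla}}

\title{Genuine deformations of Euclidean hypersurfaces:\\ the ruled and the non-generic cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guajardo extended the Sbrana--Cartan theory to the genuine deformations in $\R^{n+p}$ of hypersurfaces $M^n\subseteq\R^{n+1}$ of rank $p+1$. He assumed that $p\leq n-2$, that $M^n$ is generic and, for $p\geq 7$, that it is not $(n-p+2)$-ruled. We remove all three assumptions. In particular, we prove for every $q$ that a hypersurface of rank at least $q+2$ is genuinely rigid in $\R^{n+q}$, so the composition theorem of Dajczer and Tojeiro holds without its hypothesis on rulings. When genericity is dropped, the deformations given by conjugate charts are joined by one further class, whose members are ruled. We show that this class contains infinite-dimensional families for all $2\leq p\leq n-1$.
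\end{abstract}

{\small\textbf{\textit{Keywords---}} Genuine rigidity, compositions of isometric immersions, ruled hypersurfaces, conjugate charts.}

\section{Introduction}

By the Beez--Killing theorem, a hypersurface $f:M^n\to\R^{n+1}$ is rigid if its \emph{rank}, the number of its non-zero principal curvatures, is at least three. The deformable hypersurfaces of rank two were determined by Sbrana \cite{Sb} and Cartan \cite{Ca}; see also \cite{DFT1}. Unless they are surface-like or ruled, they are recognized by special conjugate coordinates on their Gauss image.

In higher codimension every hypersurface can be deformed through \emph{compositions} $g=H\circ f$, where $H$ is an isometric immersion of an open subset of $\R^{n+1}$. Following Dajczer and Florit \cite{DF2}, an isometric immersion $g:M^n\to\R^{n+q}$ is a \emph{genuine deformation} of $f$ if it is not a composition on any open subset. If no restriction of $f$ to an open subset has such a deformation, $f$ is \emph{genuinely rigid} in $\R^{n+q}$. Dajczer and Tojeiro \cite{DT} proved in 1992 that this is the case when the rank is at least $q+2$, but for $q\geq6$ they had to exclude $(n-q+2)$-ruled hypersurfaces. The ruled alternative is still present in the general theory of \cite{DF2}, and also in that of Florit and Guimar\~aes \cite{FG}, where singular extensions are allowed. Other composition criteria, with hypotheses on $g$, can be found in \cite{DF1} and \cite{G2}.

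The first rank for which genuine deformations in $\R^{n+p}$ are expected is thus $p+1$. It was studied by Guajardo \cite{G1}, building on \cite{DFT1} and \cite{DFT2}, in terms of the Gauss map $h:L^{p+1}\to\mathbb{S}^n$ and the support function $\gamma$. Coordinates $(u_0,\ldots,u_p)$ on $L$, real or in complex conjugate pairs, form a \emph{conjugate chart} for $(h,\gamma)$ if both $y=h$ and $y=\gamma$ solve the Darboux--Manakov--Zakharov system
\begin{equation}\label{dmz}
\partial^2_{ij}y-\Gamma_{ij}^i\partial_iy-\Gamma_{ij}^j\partial_jy+\la\partial_i,\partial_j\ra y=0,\qquad i\neq j,
\end{equation}
where $L$ has the metric induced by $h$. The \emph{Sbrana bundle} of the chart is the bundle with connection whose parallel sections are the solutions of
\begin{equation}\label{sb}
\partial_j\varphi_i=2\Gamma_{ij}^i\varphi_i\quad(j\neq i),\qquad \partial_i\varphi_i=-2\sum_{j\neq i}\Gamma_{ij}^j\varphi_j .
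\end{equation}
Theorem 1.1 of \cite{G1} assumes that $p\leq n-2$ and, if $p\geq7$, that $f$ is not $(n-p+2)$-ruled. It states that $f$ is genuinely rigid in codimension less than $p$. If $f$ is also \emph{generic}, in the sense that some splitting tensor of its nullity has $p+1$ distinct eigenvalues, it describes the genuine deformations in $\R^{n+p}$ by the parallel sections of the Sbrana bundle of a unique conjugate chart.

Here we treat all hypersurfaces of rank $p+1$. We replace a conjugate chart by its algebra of diagonal endomorphisms of $TL$, and allow such algebras to have nilpotent elements. This leads to the notion of a \emph{conjugate structure} $\A\subseteq\operatorname{End}(TL)$, and to a linear first order system for sections $\varphi$ of $\A^*$, its \emph{Sbrana system}; see Definitions \ref{defconj} and \ref{defsb}. A solution is \emph{Lorentzian} if $\varphi(I)=-1$ and the bilinear form $\varphi(aa')$ has signature $(p,1)$. We denote by $J_m$ the commutative algebra with basis $1,x_1,\ldots,x_m,\epsilon$ and products $x_ix_j=\delta_{ij}\epsilon$, $x_i\epsilon=\epsilon^2=0$. Finally, $g$ is \emph{non-degenerate} if at each point there is $X$ such that $Y\mapsto(\alpha^g(X,Y),\alpha^f(X,Y))$ is onto the sum of the two normal spaces. Our main result is the following.

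\begin{thm}\label{main}
Let $f:M^n\to\R^{n+1}$ be any hypersurface of rank $p+1$, with $1\leq p\leq n-1$.
\begin{enumerate}[(1)]
\item $f$ is genuinely rigid in $\R^{n+q}$ for every $q<p$.
\item An isometric immersion $g:M^n\to\R^{n+p}$ is a genuine deformation of $f$ if and only if it is non-degenerate on an open dense subset. Locally, the congruence classes of non-degenerate deformations are in natural bijection with the pairs $(\A,\varphi)$, where $\A$ is a conjugate structure for $(h,\gamma)$ and $\varphi$ is a Lorentzian solution of its Sbrana system.
\item Around each point of an open dense subset, a genuine deformation $g$ is of exactly one of two kinds.
\begin{enumerate}[(a)]
\item The fibers of $\A$ are isomorphic to $\R^{p+1}$ or to $\C\times\R^{p-1}$. Then $\A$ comes from a conjugate chart and its Sbrana system is \eqref{sb}. The germs of deformations with structure $\A$ form a union of at most $p+1$ convex open subsets of $\R^r$, for some $r\leq p$.
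\item The fibers of $\A$ are isomorphic to $J_m\times\R^{p-1-m}$, with $0\leq m\leq p-1$. Then $f$ and $g$ are $(n-p)$-ruled with the same rulings. The germs of deformations with structure $\A$ form a union of at most two convex subsets of an affine space.
\end{enumerate}
If $f$ is generic, then only (a) occurs, and $\A$ does not depend on $g$.
\end{enumerate}
\end{thm}

The bijection contains the converse: any $(h,\gamma)$ that carries such a pair $(\A,\varphi)$ yields, at the regular points of its Gauss parametrization, a hypersurface with a genuine deformation in $\R^{n+p}$. As in \cite{G1}, the other signatures of $\varphi$ give deformations in semi-Euclidean spaces. The last sentence of the theorem recovers Guajardo's description.

Part (1) and the first assertion of part (2) rest on the next result, in which the rank need not be constant.

\begin{thm}\label{comp}
Let $f:M^n\to\R^{n+1}$ and $g:M^n\to\R^{n+q}$ be isometric immersions, with $f$ of rank at least $q+1$. Assume that at each point the shape operator of $f$ is the shape operator of $g$ for some unit normal vector, which is always true if the rank is at least $q+2$. Then $g$ is a composition around each point of an open dense subset of $M^n$.
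\end{thm}

The extensions in \cite{DT}, \cite{DF1}, \cite{DF2} and \cite{FG} are built by attaching straight lines to $M^n$. In the case left open there, all the available lines are tangent to $M^n$. We show that $M^n$ is then a hypersurface in a product with at least four factors transversal to it, and we obtain $H$ from an overdetermined hyperbolic Cauchy problem. The four factors are what makes the constraints of this problem propagate.

So the hypothesis on rulings in \cite{G1} can simply be deleted. Genericity cannot be deleted without changing the conclusion, since case (b) does occur and its moduli spaces can be infinite-dimensional.

\begin{thm}\label{ex}
For $2\leq p\leq n-1$, the graph of the function
$$x=\sqrt{1-\|y\|^2}-\sum_{j=1}^{n-p}t^js_j,\qquad (t,y,s)\in\R\times\R^{p-1}\times\R^{n-p},\quad \|y\|<1,$$
is a hypersurface of rank $p+1$. It has a family of pairwise non-congruent genuine deformations in $\R^{n+p}$ of kind (b), all with the same conjugate structure, parametrized by the smooth maps $\R\to\mathfrak{so}(p)$.
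\end{thm}

We do not attempt to list the conjugate structures of a given non-generic hypersurface. For $n=2$ this would involve the bending problem for surfaces in $\R^3$, which the Sbrana--Cartan theory also leaves aside.

Section \ref{prelim} collects notation and known tools. Theorem \ref{comp} is proved in Section \ref{seccomp}, Theorem \ref{main} in Section \ref{secdef}, and Theorem \ref{ex} in Section \ref{secex}. The Appendix contains the algebraic splitting and the Cauchy problem used in Section \ref{seccomp}.

\section{Preliminaries}\label{prelim}

All manifolds and maps are smooth. We write $\rho$ for a local unit normal field of $f$, $A$ for its shape operator, and $b(X,Y)=\la AX,Y\ra$. An immersion is \emph{$d$-ruled} if it maps the leaves of a $d$-dimensional foliation to open subsets of affine subspaces.

\subsection{Flat bilinear forms}

Let $W$ have a non-degenerate inner product. A bilinear map $\beta:V\times U\to W$ is \emph{flat} if $\la\beta(X,u),\beta(Y,v)\ra$ is symmetric in $u,v$. We put $\beta_X=\beta(X,\cdot)$, and call $X$ \emph{regular} if $\beta_X$ has maximal rank. Regular vectors form an open dense subset of $V$. The following is due to Moore \cite{Mo}.

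\begin{lema}\label{moore}
If $\beta$ is flat and $X$ is regular, then $\beta(V,\ker\beta_X)\subseteq\beta_X(U)\cap\beta_X(U)^\perp$. In particular, if $\beta_X(U)$ is non-degenerate, then $\ker\beta_X$ is the right nullity $\{u:\beta(V,u)=0\}$.
\end{lema}

\subsection{Pairs of isometric immersions}

Let $g:M^n\to\R^{n+q}$ be another isometric immersion, with second fundamental form $\alpha$ and shape operators $A_\xi$. We give $W=T_g^\perp M\oplus\R\rho$ the Lorentzian metric with $\la\rho,\rho\ra=-1$, and the sum $\hn$ of the normal connections. By the Gauss and Codazzi equations, $\beta=\alpha+b\rho$ is flat and $\hn\beta$ is totally symmetric. We need the following form of Moore's results on Lorentzian flat forms \cite{Mo}.

\begin{lema}\label{dich}
At a point where $f$ has rank at least $q+1$, exactly one of the following holds:
\begin{enumerate}[i)]
\item there is a unit vector $\xi$ normal to $g$ with $A_\xi=A$;
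\item the rank of $f$ is $q+1$, and $\beta_X$ is onto $W$ for some $X$.
\end{enumerate}
\end{lema}
\begin{proof}
In case i) the vector $\xi+\rho$ is orthogonal to all values of $\beta$, so the cases are exclusive. If $\beta_X$ has non-degenerate image for some regular $X$, then $\ker\beta_X\subseteq\ker A$ by Lemma \ref{moore}. Hence $q+1\geq\operatorname{rank}\beta_X\geq\operatorname{rank}A$, which gives ii).

Otherwise, all regular vectors give degenerate images. Fix a regular $X$, and let $\ell$ span the radical of the image of $\beta_X$. As $\operatorname{rank}\beta_X\leq q$, there is $Z\in\ker\beta_X$ with $AZ\neq0$. By Lemma \ref{moore}, $\beta(Y,Z)=\theta(Y)\ell$ for a non-zero linear form $\theta$. If $Y$ is regular and $\theta(Y)\neq0$, the image of $\beta_Y$ contains $\ell$. It is therefore orthogonal to $\ell$, since the only null line in a degenerate subspace of $W$ is its radical. These $Y$ are dense, so $\la\beta,\ell\ra=0$. Rescaling $\ell$ to the form $\xi+\rho$ we get i).
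\end{proof}

\subsection{The Gauss parametrization}\label{gauss}

Suppose that $f$ has constant rank $p+1$, and let $\Gamma=\ker A$. Working locally, we assume that $M^n$ is simply connected and that the leaves of $\Gamma$ are the fibers of a submersion $\pi:M^n\to L^{p+1}$ which has a section. If $p+1=n$, then $L=M$. We write $\bar X=\pi_*X$ and identify $TM/\Gamma$ with $\pi^*TL$, where $b$ is non-degenerate.

The immersion $h$ and the function $\gamma$ are defined by $\rho=h\circ\pi$ and $\la f,\rho\ra=\gamma\circ\pi$. They determine the hypersurface through the Gauss parametrization $w\in T_h^\perp L\mapsto\gamma h+h_*\operatorname{grad}\gamma+w$; see \cite{DG}. Let $\nabla'$ be the Levi-Civita connection of $L$, and set
$$Q(y)=\operatorname{Hess}y+y\la\cdot,\cdot\ra .$$
Then $Q(h)$ is the second fundamental form of $h$ in $\mathbb{S}^n$. Differentiating $\la f,h_*\bar Y\ra=\bar Y(\gamma)$ and using $h_*\bar Y=-f_*AY$, we obtain
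\begin{equation}\label{bQ}
b(X,Y)=\la f,Q(h)(\bar X,\bar Y)\ra-Q(\gamma)(\bar X,\bar Y).
\end{equation}

\subsection{Diagonal hyperbolic systems}

We will use the following standard fact. In coordinates that straighten $M$, the system in it is semilinear and symmetric hyperbolic, with diagonal principal part; see \cite[Chapter 16]{Ta}.

\begin{lema}\label{pde}
Let $M\subseteq N$ be a hypersurface, and let $Y_1,\ldots,Y_k$ be vector fields transversal to $M$, not necessarily distinct. A system $Y_i(y_i)=\Xi_i(x,y_1,\ldots,y_k)$, $1\leq i\leq k$, with smooth $\Xi_i$ and smooth initial values on $M$, has a unique germ of smooth solution at each point of $M$. In particular, if the $\Xi_i$ are linear in $y$ and the initial values vanish, the solution vanishes near $M$.
\end{lema}

\section{Compositions}\label{seccomp}

This section is devoted to Theorem \ref{comp}. That its assumption holds for rank at least $q+2$ is contained in Lemma \ref{dich}. The hypotheses pass to open subsets, so it is enough to find one non-empty open subset on which $g$ is a composition. We therefore shrink $M^n$ freely, and assume that all kernels and images below have constant rank.

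\medskip

The vector $\xi$ can be chosen smoothly. Indeed, the solution $\xi_0$ of $A_{\xi_0}=A$ in the span of $\alpha$ is unique and smooth, and $\|\xi_0\|\leq1$. After shrinking, either $\|\xi_0\|=1$ everywhere or $\|\xi_0\|<1$ everywhere. In the second case $\alpha$ does not span the normal bundle, and we add to $\xi_0$ a normal field of the appropriate length orthogonal to the values of $\alpha$. Let $E=\xi^\perp\subseteq T_g^\perp M$, a bundle of rank $q-1$.

Write $\R^{n+2}=\R\oplus\R^{n+1}$ and $\hat f=(1,f)$. At each point define a linear map $\Psi:\R^{n+2}\to\R^{n+q}$ and a linear form $\nu$ on $\R^{n+2}$ by
$$\Psi\hat f=g,\quad\Psi f_*X=g_*X,\quad\Psi\rho=\xi,\qquad\nu(\hat f)=\nu(f_*X)=0,\quad\nu(\rho)=1 .$$
The restriction of $\Psi$ to $\R^{n+1}$ is isometric. The $1$-form $\phi=d\Psi$ satisfies
\begin{equation}\label{phi}
\phi(X)\hat f=0,\qquad\phi(X)f_*Y=\alpha(X,Y)-b(X,Y)\xi,\qquad\phi(X)\rho=\nabla^\perp_X\xi .
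\end{equation}
Thus it is a bilinear map $TM\times\R^{n+2}\to E$. It is flat, by the first equation in \eqref{phi} and the exterior derivative of $\la d\Psi\,v,\Psi w\ra=0$ for constant $v,w\in\R^{n+1}$. Up to the homogeneous coordinate, $\phi$ is the tensor used in \cite{DF2}, \cite{FG} and \cite{G1}. Let $K\subseteq\R^{n+2}$ be its right nullity. Then $\hat f\in K$, and $K$ has codimension at most $q-1$ by Lemma \ref{moore}.

\begin{lema}\label{crit}
Suppose that $M^n$ is a hypersurface of a manifold $N^{n+1}$, that $f$ extends to a local diffeomorphism $F:N\to\R^{n+1}$, and that $\Psi$ extends to $N$ with $\Psi|_{\R^{n+1}}$ isometric and $d\Psi\,\hat F=0$, where $\hat F=(1,F)$. Then $g$ is locally a composition.
\end{lema}
\begin{proof}
The map $G=\Psi\hat F$ extends $g$ and $dG=\Psi\,dF$. Hence $H=G\circ F^{-1}$ is isometric.
\end{proof}

If $\nu(K)\neq0$ somewhere, take a local section $z$ of $K\cap\R^{n+1}$ with $\nu(z)\neq0$. Lemma \ref{crit} applies to $F(x,\lambda)=f(x)+\lambda z(x)$, with $\Psi$ independent of $\lambda$. This is the known ruled extension. \emph{From now on we assume that $\nu(K)=0$.} Then
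\begin{equation}\label{R}
K=\R\hat f\oplus f_*R,\qquad R\subseteq TM,\qquad\dim R\geq n-q+2 .
\end{equation}

\subsection{The product structure}

Our first goal is to embed $M^n$ in a product adapted to $\phi$.

\medskip

Fix a constant subspace $U\subseteq\R^{n+2}$ complementary to $K$ at all points, and put $U_0=K$.

\begin{lema}\label{split}
After shrinking $M^n$, there is a smooth decomposition $U=U_1\oplus\cdots\oplus U_s$ such that the bundles $E_i=\operatorname{span}\phi(TM)U_i$ are mutually orthogonal, and $\nu|_{U_i}\neq0$ for $i=1,2,3,4$.
\end{lema}
\begin{proof}
For a section $z$ of $K$, let $B_zX$ be the $U$-component of $dz(X)$. This is tensorial in $z$. The exterior derivative of $d\Psi\,z=0$ gives $\phi(X)B_zY=\phi(Y)B_zX$. The image of $B_{\hat f}$ is the hyperplane $U\cap\ker\nu$ of $U$. Moreover, $\nu\circ B_{f_*Z}=b(Z,\cdot)$ for $Z\in R$, and \eqref{R} gives
$$\dim A(R)\geq(n-q+2)-(n-q-1)=3 .$$
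So Proposition \ref{alg} of the Appendix applies to $\phi|_{TM\times U}$ and $\B=\{B_z:z\in K\}$.
\end{proof}

Let $E_0$ be the orthogonal complement of $E_1\oplus\cdots\oplus E_s$ in $E$. Denote by $P_i$ the projections of $\R^{n+2}=U_0\oplus\cdots\oplus U_s$, and set
$$\phi_i(X)=\phi(X)|_{U_i}:U_i\to E_i,\qquad\theta_i=P_i\circ f_*:TM\to U_i .$$
Then $\phi_0=0$, while $\phi_i$ has trivial right nullity for $i\geq1$. By \eqref{phi} and the orthogonality of the $E_i$,
\begin{equation}\label{symi}
\phi_i(X)\theta_i(Y)=\phi_i(Y)\theta_i(X).
\end{equation}
Let $\Delta_i=\{X:\phi_i(X)=0\}$, so that $\Delta_0=TM$. The image of $\theta_1+\cdots+\theta_s$ is $U\cap\ker\nu$, and $\nu$ is non-zero on four of the summands. Hence $\theta_i+\theta_j$ is onto $U_i\oplus U_j$ for distinct $i,j\geq1$. Together with \eqref{symi}, this gives
\begin{equation}\label{Delta}
\Delta_i=\ker\theta_i\quad(i\geq1),\qquad\Delta_i+\Delta_j=TM\quad(i\neq j),\qquad\Delta_1\cap\cdots\cap\Delta_s=R .
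\end{equation}

For distinct $i,j\in\{0,\ldots,s\}$, let $\omega_{ij}(X):E_j\to E_i$ and $\sigma_{ij}(X):U_j\to U_i$ be the tensors obtained by differentiating a section in the direction $X$ and projecting.

\begin{lema}\label{net}
The forms $\omega_{ij}$ and $\sigma_{ij}$ vanish on $\Delta_i\cap\Delta_j$, and each $\Delta_i$ is integrable.
\end{lema}
\begin{proof}
For a section $u$ of $U_j$ we have $d(\phi\,u)=-\phi\wedge du$. The $E_i$-component of this identity is
\begin{equation}\label{cod}
\omega_{ij}(X)\phi_j(Y)-\omega_{ij}(Y)\phi_j(X)+\phi_i(X)\sigma_{ij}(Y)-\phi_i(Y)\sigma_{ij}(X)=0 .
\end{equation}
Let $X\in\Delta_i\cap\Delta_j$. Then $\omega_{ij}(X)\phi_j(Y)=0$ for $Y\in\Delta_i$, and so for all $Y$ by \eqref{Delta}. Thus $\omega_{ij}(X)=0$ if $j\geq1$, and also if $j=0$ because $\omega_{i0}=-\omega_{0i}^t$. Now \eqref{cod} gives $\phi_i(Y)\sigma_{ij}(X)=0$ for all $Y$, so $\sigma_{ij}(X)=0$ if $i\geq1$. Finally, $\sigma_{0j}=0$ since $U$ is constant.

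Let $X,Y$ be sections of $\Delta_i$, $i\geq1$. Applying $P_i$ to $d(df)=0$ we get
$$\theta_i([X,Y])=\sum_{j\neq i}v_j,\qquad v_j=\sigma_{ij}(X)\theta_j(Y)-\sigma_{ij}(Y)\theta_j(X).$$
We have just seen that $v_0=0$. For $j\geq1$ and $Z\in\Delta_j$, equation \eqref{cod} gives $\phi_i(Z)\sigma_{ij}(X)=-\omega_{ij}(Z)\phi_j(X)$, and the same for $Y$. So $\phi_i(Z)v_j=0$ by \eqref{symi}. By \eqref{Delta} this holds for all $Z\in TM$, and therefore $v_j=0$.
\end{proof}

For $1\leq i\leq s$ choose a submersion $t_i:M^n\to\R^{n_i}$ with $\ker dt_i=\Delta_i$, where $n_i=\dim U_i$. Choose also $t_{s+1}:M^n\to\R^{\dim R}$ with $dt_{s+1}|_R$ injective. Since $n_1+\cdots+n_s=n+1-\dim R$, the map $(t_1,\ldots,t_{s+1})$ locally embeds $M^n$ as a hypersurface of an open subset
$$N^{n+1}\subseteq\R^{n_1}\times\cdots\times\R^{n_s}\times\R^{\dim R}.$$
We now regard the $t_i$ as the projections of this product. We say that a covector of $N$ has \emph{type $i$} if it is a combination of the components of $dt_i$. At a point of $M^n$, such a covector is determined by its restriction to $TM$.

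For $1\leq i\leq s$, let $\tau_i$ be the covector of type $i$ along $M^n$ which restricts to $\nu\circ\theta_i$. Then $\tau=\tau_1+\cdots+\tau_s$ vanishes on $TM$, and $\tau_1,\ldots,\tau_4$ are non-zero. Hence, \emph{for each $c\in\{1,2,3,4\}$, some coordinate vector field $\partial_c$ of the $c$-th factor is transversal to $M^n$.}

\subsection{The extension}

We now extend two moving frames from $M^n$ to $N^{n+1}$, one in the source of $\Psi$ and one in its target, and show that they remain compatible.

\begin{proof}[Proof of Theorem \ref{comp}]
For $0\leq i\leq s$, let $u_i$ be a matrix whose columns are a frame of $U_i$, the first column of $u_0$ being $\hat f$. Let $e_i$ be a matrix whose columns are an orthonormal frame of $E_i$. Consider
$$u=(u_0\ \cdots\ u_s),\qquad
\mathcal{E}=\begin{pmatrix}(1,0,\ldots,0)&0&\cdots&0\\ \Psi&e_0&\cdots&e_s\end{pmatrix}.$$
These are maps from $M^n$ to $GL(n+2,\R)$ and to the group of rigid motions of $\R^{n+q}$. Give the blocks $u_i$ and $e_i$ the index $i$, and give each of the first $n+2$ columns of $\mathcal{E}$ a new index of its own. To the index $0$ and to the new indices we attach zero-dimensional factors of $N$. By Lemma \ref{net} and the definition of the $\Delta_i$, both maps are adapted in the sense of Section \ref{seccauchy}. By Proposition \ref{cauchy}, they extend locally to adapted maps on $N$, which we denote by the same letters.

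On $N$, let $\sigma_{ij}$ be the blocks of $u^{-1}du$, and put $\omega_{ij}=e_i^tde_j$ and $\Phi_i=e_i^td\Psi$. The upper left $(n+2)\times(n+2)$ corner of $\mathcal{E}^{-1}d\mathcal{E}$ vanishes: off the diagonal because $\mathcal{E}$ is adapted, and on it because the form takes values in the Lie algebra of rigid motions. Adaptedness also shows that $\Phi_0=0$, and that $\Phi_i$ and $\sigma_{i0}$ have type $i$ for $i\geq1$. Thus
$$d\Psi=\sum_{i\geq1}e_i\Phi_i,\qquad d\Phi_i=-\sum_l\omega_{il}\wedge\Phi_l .$$

We claim that $\chi_{ij}:=\Phi_iu_j$ vanishes for $i\neq j$. We may assume that $i\geq1$. The claim holds at the points of $M^n$, since $\chi_{ij}$ has type $i$ and vanishes on $TM$. Moreover,
$$d\chi_{ij}=-\sum_l\omega_{il}\wedge\chi_{lj}-\sum_l\chi_{il}\wedge\sigma_{lj}.$$
Choose $c\in\{1,2,3,4\}\setminus\{i,j\}$ and evaluate on $(\partial_c,X)$, where $X$ is a coordinate field of the $i$-th factor. The left side is $\partial_c(\chi_{ij}(X))$. On the right side, $\omega_{ij}\wedge\chi_{jj}$ contributes nothing because $\chi_{jj}(\partial_c)=\chi_{jj}(X)=0$. Neither does $\chi_{ii}\wedge\sigma_{ij}$, because $\chi_{ii}(\partial_c)=0$ and $\sigma_{ij}(\partial_c)=0$. Hence the coefficients of the $\chi_{ij}$ with $i\neq j$ satisfy a linear system as in Lemma \ref{pde}, and the claim follows.

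In particular, $d\Psi\,u_0=0$. Let $\hat F=(1,F)$ be the first column of $u_0$ divided by its first entry. Then $F$ extends $f$ and $d\Psi\,\hat F=0$. At the points of $M^n$ and for $i\geq1$, the covector $\nu\circ P_i\circ d\hat F$ has type $i$, because $\sigma_{i0}$ does. It restricts to $\nu\circ\theta_i$, so it equals $\tau_i$. Since $\nu\circ P_0=0$, we conclude that
$$\la\rho,dF\ra=\nu\circ d\hat F=\tau\neq0 .$$
Therefore $F$ is a local diffeomorphism near $M^n$, and Lemma \ref{crit} finishes the proof.
\end{proof}

\begin{remark}
Theorem \ref{comp} also holds for immersions in spheres or in hyperbolic spaces of the same curvature. In the proof one takes for $\hat f$ the position vector in the standard linear model, replaces $\mathcal{E}$ by the orthogonal or Lorentz matrix $(\Psi\ e_0\ \cdots\ e_s)$, and normalizes $\hat F$ by its length.
\end{remark}

\section{The genuine deformations in codimension \texorpdfstring{$p$}{p}}\label{secdef}

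In this section $f$ has rank $p+1\geq2$, and we are in the local setting of Section \ref{gauss}. We follow the plan of \cite{DFT2} and \cite{G1}, which is to transfer the fundamental equations to $L^{p+1}$, but we do not use eigenvectors of the splitting tensor. The link between flat forms and commuting operators is classical, see \cite{Mo}, and Frobenius algebras were attached to certain flat submanifolds by Mokhov \cite{Mk}.

\subsection{Conjugate structures}

We begin with the two objects that appear in Theorem \ref{main}.

\begin{defn}\label{defconj}
A \emph{conjugate structure} for $(h,\gamma)$ is a subbundle $\A\subseteq\operatorname{End}(TL)$ of commutative algebras containing $I$, such that:
\begin{enumerate}[i)]
\item at each point there is a \emph{generator}, that is, a vector $X_0$ for which $a\mapsto aX_0$ is an isomorphism onto the tangent space;
\item $Q(y)(aX,Y)=Q(y)(X,aY)$ for all $a\in\A$, both for $y=h$ and for $y=\gamma$;
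\item $\A$ has a \emph{Codazzi connection}, that is, a linear connection $\nabla^0$ with $\nabla^0I=0$ and
\begin{equation}\label{codconn}
(\nabla'_Xa)Y-(\nabla'_Ya)X=(\nabla^0_Xa)Y-(\nabla^0_Ya)X .
\end{equation}
\end{enumerate}
\end{defn}

\begin{defn}\label{defsb}
The \emph{Sbrana system} of $\A$ is the following system for a section $\varphi$ of $\A^*$:
\begin{equation}\label{S}
X\big(\varphi(aa')\big)-\varphi\big(a'\nabla^0_Xa+a\nabla^0_Xa'\big)=(\nabla^0_{a'X}\varphi)(a)+(\nabla^0_{aX}\varphi)(a'),\qquad a,a'\in\A,\ X\in TL .
\end{equation}
A section $\varphi$ is \emph{admissible} if $\varphi(I)=-1$ and the inner product $\la a,a'\ra=\varphi(aa')$ is non-degenerate.
\end{defn}

Two Codazzi connections differ by a tensor $C$ with $C_XI=0$ and $(C_Xa)Y=(C_Ya)X$. The last condition is equivalent to
\begin{equation}\label{lin}
C_{a'X}a=a'\,C_Xa .
\end{equation}
Indeed, it implies that $(C_{a'X}a)Y=a'(C_Ya)X=a'(C_Xa)Y$, and the converse follows by writing $X$ and $Y$ in terms of a generator. By \eqref{lin}, replacing $\nabla^0$ by $\nabla^0+C$ subtracts $\varphi(a'C_Xa+aC_Xa')$ from both sides of \eqref{S}. So the Sbrana system depends only on $\A$.

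\begin{lema}\label{metric}
An admissible $\varphi$ solves \eqref{S} if and only if some Codazzi connection preserves its inner product. This connection is unique.
\end{lema}
\begin{proof}
For such a connection $\varphi=\la\cdot,I\ra$ is parallel, and both sides of \eqref{S} vanish. Conversely, define $C$ by $\la C_Xa,a'\ra=(\nabla^0_{a'X}\varphi)(a)$. It satisfies \eqref{lin} and $C_XI=0$, and \eqref{S} says that $\nabla^0+C$ is metric. Finally, if $C$ is the difference of two metric Codazzi connections, then
$$\la C_Xa,a'\ra=\la C_{a'X}a,I\ra=-\la a,C_{a'X}I\ra=0 .\qedhere$$
\end{proof}

\subsection{Reduction to the leaf space}

We now establish the correspondence, allowing the ambient space to be the semi-Euclidean space $\R^{n+p}_\mu$ of index $\mu$. The objects $W$, $\hn$ and $\beta$ are defined as before.

\begin{prop}\label{bij}
The congruence classes of non-degenerate deformations $g:M^n\to\R_\mu^{n+p}$ of $f$ are in bijection with the pairs $(\A,\varphi)$, where $\A$ is a conjugate structure for $(h,\gamma)$ and $\varphi$ is an admissible solution of \eqref{S} whose inner product has index $\mu+1$. Under this bijection $W=\pi^*\A$, $\rho=-I$, and
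\begin{equation}\label{beta}
\la\beta(X,Y),a\ra=b(a\bar X,\bar Y),\qquad\beta(a\bar X,\bar Y)=a\,\beta(\bar X,\bar Y).
\end{equation}
\end{prop}
\begin{proof}
\emph{The algebra.} Let $g$ be non-degenerate. At a given point choose $X_0$ with $\beta_{X_0}$ onto $W$. By Lemma \ref{moore}, the nullity of $\beta$ is $\ker\beta_{X_0}$. It has codimension $p+1$ and lies in $\Gamma$, so it equals $\Gamma$. We regard $\beta$ as a form on $V=TM/\Gamma$, and define $D_w\in\operatorname{End}(V)$ for $w\in W$ by
$$b(D_wX,Y)=\la\beta(X,Y),w\ra .$$
Notice that $D_{-\rho}=I$.

By flatness, the operators $M_Y=\beta_Y\circ\beta_{X_0}^{-1}$ on $W$ are self-adjoint and commute with each other. Since $M_Y\beta(X_0,X_0)=\beta(X_0,Y)$, an operator that commutes with all of them is determined by its value at $\beta(X_0,X_0)$, and so it is one of them. Therefore the $M_Y$ form a commutative algebra with unit. Let it act on $V$ through the isomorphism $\beta_{X_0}$. Then $M_YX_0=Y$, and for $a$ in the algebra
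$$\beta(Y,aX)=M_Ya\,\beta(X_0,X)=a\,\beta(Y,X).$$
Taking the product with $-\rho$ we get $D_{-a\rho}=a$. Hence $D$ is an isomorphism from $W$ onto a commutative algebra $\A\subseteq\operatorname{End}(V)$ with generator $X_0$. It carries the inner product of $W$ to $\varphi(aa')$, where $\varphi(a)=\la a\rho,\rho\ra$, and \eqref{beta} holds.

\emph{The Codazzi equation.} For a section $w$ of $W$, let $S_w$ be the symmetric operator on $TM$ that represents $\la\beta,w\ra$. The Codazzi equation says that $(\nabla_XS_w)Y-S_{\hn_Xw}Y$ is symmetric in $X,Y$. Take the exterior derivative of $f_*S_w=-h_*D_w\pi_*$, and project on $f_*TM=h_*TL\oplus T_h^\perp L$. We see that the Codazzi equation is equivalent to the pair of conditions
\begin{align}
(\nabla'_XD_w-D_{\hn_Xw})\bar Y&=(\nabla'_YD_w-D_{\hn_Yw})\bar X,\label{c1}\\
Q(h)(\bar X,D_w\bar Y)&=Q(h)(\bar Y,D_w\bar X),\label{c2}
\end{align}
where $\nabla'$ has been pulled back by $\pi$. For $X\in\Gamma$, \eqref{c1} gives $\nabla'_XD_w=D_{\hn_Xw}$. Along a fiber of $\pi$, the connection $\nabla'$ is the ordinary derivative in a fixed vector space. So $\A$ and its inner product are constant along the fibers, and they descend to $L$.

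Condition ii) of Definition \ref{defconj} follows from \eqref{c2}, \eqref{bQ} and the symmetry of $b(D_w\cdot,\cdot)$. By \eqref{c1}, the pull-back of $\hn$ by a section of $\pi$ is a metric Codazzi connection. Thus $\A$ is a conjugate structure, and $\varphi$ solves \eqref{S} by Lemma \ref{metric}.

\emph{Injectivity.} The pair $(\A,\varphi)$ depends only on the congruence class of $g$, and it determines $W$, $\rho$ and $\beta$. The difference of two metric connections on $W$ which satisfy \eqref{c1} and make $\rho$ parallel vanishes in the directions of $\Gamma$ and satisfies \eqref{lin}. It is then zero, as in Lemma \ref{metric}. So the pair determines $g$ up to congruence.

\emph{Surjectivity.} Given $(\A,\varphi)$, let $W=\pi^*\A$, let $\hn$ be the pull-back of the connection of Lemma \ref{metric}, and define $\beta$ by the first equation in \eqref{beta}. The second one follows, and $\beta$ is symmetric by \eqref{bQ}. For a generator $X_0$,
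$$\la\beta(a_1X_0,a_2X_0),\beta(a_3X_0,a_4X_0)\ra=\varphi\big(a_1a_2a_3a_4\,\beta(X_0,X_0)^2\big),$$
so $\beta$ is flat. As $b$ is non-degenerate, $\beta_{X_0}$ is injective on $TM/\Gamma$, hence onto $W$. Equations \eqref{c1} and \eqref{c2} hold by construction. Therefore $\alpha=\beta+bI$, which takes values in the parallel subbundle $I^\perp$ of index $\mu$, satisfies the Gauss and Codazzi equations.

We deduce the Ricci equation from the Bianchi identity, in the manner of Allendoerfer \cite{Al}. Let $\tilde R$ be the curvature of the metric connection on $TM\oplus I^\perp$ given by the Gauss and Weingarten formulas. It annihilates $TM$, so we can view $\tilde R(X,Y)$ as a skew-symmetric operator on $W$ that annihilates $I$. The covariant exterior derivative of $\tilde R(\cdot,\cdot)X'=0$, for a vector field $X'$, is
$$\tilde R(X,Y)\beta(Z,X')+\tilde R(Y,Z)\beta(X,X')+\tilde R(Z,X)\beta(Y,X')=0 .$$
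Choose $Z$ with $\beta(Z,X_0)=I$, and take $X'=X_0$. Then $\la\tilde R(Z,X)\beta(Y,X_0),\beta(Y',X_0)\ra$ is symmetric in $X,Y$ and skew-symmetric in $Y,Y'$. So it vanishes, and $\tilde R(Z,\cdot)=0$. The identity now gives $\tilde R(X,Y)\beta(Z,X')=0$ for all $X'$. Since $\beta(Z,aX_0)=a$, we get $\tilde R=0$. The fundamental theorem of submanifolds provides a non-degenerate $g$ whose pair is $(\A,\varphi)$.
\end{proof}

The \emph{splitting tensor} of $T\in\Gamma$ is the endomorphism $C_T$ of $TM/\Gamma$ induced by $X\mapsto-\nabla_XT$.

\begin{lema}\label{CT}
If $\A$ is the conjugate structure of a non-degenerate deformation, then $C_T\in\A$ for all $T\in\Gamma$.
\end{lema}
\begin{proof}
The Codazzi equation gives $\beta(C_TX,Y)=\beta(X,C_TY)$. If $C_TX_0=aX_0$ for a generator $X_0$, then $\beta(X_0,C_TY)=\beta(X_0,aY)$ by \eqref{beta}. Hence $C_T=a$.
\end{proof}

\subsection{The two kinds of deformations}

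We return to $\mu=0$. Then the inner product of $\A$ is Lorentzian, and this leaves few possible algebras.

\begin{lema}\label{types}
If $\varphi$ is Lorentzian, each fiber of $\A$ is isomorphic to $\R^{p+1}$, to $\C\times\R^{p-1}$, or to $J_m\times\R^{p-1-m}$. The isomorphism class is locally constant on an open dense subset. In the third case there is on this subset a smooth section $\epsilon$ with $\epsilon^2=0$, $\varphi(\epsilon)=1$ and $a\epsilon=\la a,\epsilon\ra\epsilon$ for all $a$.
\end{lema}
\begin{proof}
A fiber is a product of local algebras, which are mutually orthogonal. All of them but one are positive definite. Since multiplications are self-adjoint, a definite local factor is $\R$. If the remaining factor is a field, we are in one of the first two cases.

Otherwise, let $\mathfrak{m}\neq0$ be its maximal ideal, which is nilpotent. Inside this factor, $\mathfrak{m}^\perp$ is the annihilator of $\mathfrak{m}$. It is a proper ideal, so $\mathfrak{m}^\perp\subseteq\mathfrak{m}$. Hence $\mathfrak{m}^\perp$ is a null line $\R\epsilon$, and $\mathfrak{m}$ has codimension one. The unit of the factor is not orthogonal to $\epsilon$, so we can normalize $\varphi(\epsilon)=1$. On the Euclidean space $\mathfrak{m}/\R\epsilon$ the elements of $\mathfrak{m}$ act as nilpotent self-adjoint operators, that is, as zero. Thus $xy=\la x,y\ra\epsilon$ for $x,y\in\mathfrak{m}$, and the factor is $J_m$.

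These algebras are distinguished by the rank and the signature of the form $\operatorname{tr}(aa')$, which are locally constant on an open dense subset. The kernel of this form is $\mathfrak{m}$, so $\mathfrak{m}$ and $\epsilon$ are smooth there.
\end{proof}

The next result identifies the first two cases with the objects of \cite{G1}.

\begin{prop}\label{chart}
Locally, the conjugate structures without nilpotent elements are exactly the algebras of endomorphisms that are diagonal in a conjugate chart for $(h,\gamma)$. For them, \eqref{S} is the system \eqref{sb}, with $\varphi_i=\varphi(du_i\otimes\partial_i)$.
\end{prop}
\begin{proof}
The complexification of such an $\A$ is spanned by complementary projections $\Pi_0,\ldots,\Pi_p$ of rank one. For sections $X,Y$ of $\ker\Pi_i$ and $a=\Pi_i$, the left side of \eqref{codconn} is $-\Pi_i[X,Y]$ and the right side lies in $\ker\Pi_i$. So $\ker\Pi_i$ is involutive. If $\Pi_i$ is real, then $\ker\Pi_i=\ker du_i$ for a real function $u_i$. If not, $\ker\Pi_i$ and its conjugate span $TL\otimes\C$, and the complex Frobenius theorem \cite{Ni} gives the same with a complex $u_i$. We choose conjugate functions for conjugate projections. This gives a chart with $\Pi_i=du_i\otimes\partial_i$.

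For $a=\Pi_i$, $X=\partial_j$, $Y=\partial_i$ and $j\neq i$, the left side of \eqref{codconn} is $\nabla'_{\partial_j}\partial_i$. Hence $\Gamma_{ij}^k=0$ for distinct indices. Condition ii) means that $Q(y)(\partial_i,\partial_j)=0$ for $i\neq j$, which is now \eqref{dmz}. Conversely, in a conjugate chart $\Gamma_{ij}^k=0$ for distinct indices, ii) holds, and a Codazzi connection is given by
$$\nabla^0_{\partial_j}\Pi_i=\Gamma_{ij}^i\Pi_i\quad(j\neq i),\qquad\nabla^0_{\partial_i}\Pi_i=-\sum_{j\neq i}\Gamma_{ij}^j\Pi_j .$$
Use it in \eqref{S}. For $j\neq i$, the choices $(a,a',X)=(\Pi_i,\Pi_i,\partial_j)$ and $(\Pi_i,\Pi_j,\partial_j)$ both give the first equation of \eqref{sb}. The choice $(\Pi_i,\Pi_i,\partial_i)$ gives the second one. For three distinct indices both sides vanish.
\end{proof}

Nilpotent elements force rulings, as they do for $p=1$ in the Sbrana--Cartan theory.

\begin{prop}\label{ruled}
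If the fibers of $\A$ are isomorphic to $J_m\times\R^{p-1-m}$, then $f$ and $g$ are both ruled by the $(n-p)$-dimensional distribution $\mathcal{R}=\pi_*^{-1}(\epsilon\,TL)$.
\end{prop}
\begin{proof}
Choose vector fields $X_0$ and $Z$ on $M^n$ such that $\bar X_0$ is a generator and $\bar Z=\epsilon\bar X_0$. Then $\mathcal{R}=\Gamma\oplus\R Z$. The map $a\mapsto\la a,\epsilon\ra$ is multiplicative, and $\beta(X_0,X_0)$ is invertible. Putting $\theta(Y)=\la\beta(X_0,Y),\epsilon\ra$, we get from \eqref{beta} that $\theta(X_0)\neq0$ and
\begin{equation}\label{theta}
\beta(Z,Y)=\theta(Y)\epsilon,\qquad\theta(Z)=0,\qquad\la\beta(X,Y),\epsilon\ra=\frac{\theta(X)\theta(Y)}{\theta(X_0)} .
\end{equation}
So $\beta(\mathcal{R},\mathcal{R})=0$, and we have to show that $\mathcal{R}$ is totally geodesic. It is integrable, being the preimage of a line field, and $\Gamma$ is totally geodesic. For a section $T$ of $\Gamma$, Lemma \ref{CT} gives $\nabla_ZT\in\mathcal{R}$, and hence $\nabla_TZ\in\mathcal{R}$. It remains to consider $S=\nabla_ZZ$.

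The equation $(\hn_Z\beta)(Z,Y)=(\hn_Y\beta)(Z,Z)$ reads
\begin{equation}\label{SY}
\beta(S,Y)=\theta(Y)\hn_Z\epsilon+\big(Z(\theta(Y))-\theta(\nabla_ZY)+2\theta(\nabla_YZ)\big)\epsilon .
\end{equation}
Its product with the null section $\epsilon$ gives $\theta(S)=0$, so $\beta(Z,S)=0$. By \eqref{theta},
$$0=\la(\hn_{X_0}\beta)(Z,S),\epsilon\ra=\la(\hn_S\beta)(Z,X_0),\epsilon\ra=-\theta(\nabla_SZ).$$
Let $c=\theta(\nabla_ZS)$. Then $\beta(S,S)=-c\,\epsilon$ by \eqref{SY}. Using \eqref{SY} again, we have modulo $\epsilon$
$$(\hn_Z\beta)(S,S)\equiv-3c\,\hn_Z\epsilon,\qquad(\hn_S\beta)(Z,S)\equiv0 .$$
Thus, at each point, either $\hn_Z\epsilon\in\R\epsilon$ or $c=0$. In the first case $\beta(S,X_0)\in\R\epsilon$ by \eqref{SY}. In the second case $\beta(S,X_0)$ has zero length by flatness and is orthogonal to $\epsilon$, so again it lies in $\R\epsilon$. Since $\ker\beta_{X_0}=\Gamma$ and $\beta(Z,X_0)$ spans $\R\epsilon$, we conclude that $S\in\mathcal{R}$.
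\end{proof}

We have now all that is needed for the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Theorem \ref{comp}, since $p+1\geq q+2$.

For (2), note that the points where $g$ is non-degenerate form an open set. If $g=H\circ f$ on an open subset, then $\xi=H_*\rho$ satisfies $A_\xi=A$, and by Lemma \ref{dich} this subset contains no such point. Conversely, if an open subset contains no such point, then Lemma \ref{dich} and Theorem \ref{comp} show that $g$ is not genuine. The bijection is Proposition \ref{bij} with $\mu=0$.

The alternative in (3) follows from Lemma \ref{types} and Propositions \ref{chart} and \ref{ruled}. Fix $\A$ and a point of $L$. The germs of solutions of \eqref{S} with $\varphi(I)=-1$ form an affine space, and being Lorentzian is a condition on the value at the point. In case (a) a germ is determined by this value, so the affine space has dimension $r\leq p$. The condition is as follows.
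\begin{itemize}
\item For $\R^{p+1}$, one $\varphi_i$ is negative and the others are positive. This gives at most $p+1$ convex open sets.
\item For $\C\times\R^{p-1}$, $\varphi$ is positive on the units of the real factors. It is then non-zero on $\C$ because $\varphi(I)=-1$. This gives one convex open set.
\item For $J_m\times\R^{p-1-m}$, fix a basis of $J_m$ as in the Introduction. Then $\varphi$ is positive on the units of the real factors, with $\varphi(\epsilon)>0$ if $m\geq1$ and $\varphi(\epsilon)\neq0$ if $m=0$. This gives at most two convex sets.
\end{itemize}
Finally, if some $C_T$ has $p+1$ distinct eigenvalues, then $\A=\R[C_T]$ by Lemma \ref{CT}. This algebra has no nilpotent elements and does not depend on $g$.
\end{proof}

\section{Examples}\label{secex}

Here we show that both ruled situations met above really occur.

\subsection{Compositions with no transversal ruled extension}

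Use polar coordinates $z_j=r_je^{i\vartheta_j}$ near $(1,\ldots,1)\in\C^k$. Let $f$ be the inclusion of $M^{2k-1}=\{\sum_j\vartheta_j=0\}$, and let $g=H\circ f$, where $H$ is the product of the $k$ flat cones
$$z_j\mapsto\tfrac12\big(r_je^{2i\vartheta_j},\sqrt3\,r_j\big)\in\R^3 .$$
The codimension of $g$ is $q=k+1$. The form $b$ is proportional to $\sum_jr_j^{-1}dr_j\,d\vartheta_j$, so $f$ has rank $2k-2$. This is at least $q+2$ exactly when $q\geq6$. For $\xi=H_*\rho$, the space $K\cap\R^{n+1}$ is spanned by the radial directions, which are tangent to $M$. So these pairs are $(n-q+2)$-ruled and belong to the case $\nu(K)=0$ of Section \ref{seccomp}.

\subsection{Infinite-dimensional moduli spaces}

The deformations in Theorem \ref{ex} are obtained by moving each slice $t=\text{constant}$ rigidly.

\begin{proof}[Proof of Theorem \ref{ex}]
We use $(t,y,s)$ as coordinates on the graph $M^n$. The Hessian of the function has a definite block of size $p-1$ in $y$ and a block of rank two in $(t,s)$. So the rank is $p+1$. Moreover, $b(\partial_{s_1},\cdot)$ is a non-zero multiple of $dt$.

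Write $f=(t,z)$ with $z=(x,y,s)\in\R^n$, and define $\Lambda(t):\R^n\to\R^p$ by $\Lambda(t)z=(x+\sum_jt^js_j,\,y)$. On $M^n$, the vector $\eta=\Lambda z=(\sqrt{1-\|y\|^2},\,y)$ has unit length. Hence
$$\big(\la\Lambda'z,\eta\ra,\Lambda^*\eta\big)=\kappa\rho$$
for a nowhere vanishing function $\kappa$, where $\Lambda^*$ is the transpose. Given $\omega:\R\to\mathfrak{so}(p)$, let $(O(t)\ e(t))$ be a curve of orthogonal matrices, with blocks of $n$ and $p$ columns, such that
$$O'=e\Lambda,\qquad e'=-O\Lambda^*+e\omega .$$
Set $g_\omega=O(t)z$. Then $dg_\omega=e\eta\,dt+O\,dz=\Upsilon\,df$, where $\Upsilon=(e\eta\ \ O):\R^{n+1}\to\R^{n+p}$ is isometric. So $g_\omega$ is an isometric immersion, and $\xi=\Upsilon\rho$ is a unit normal field. Let $\zeta$ be the component of $\Lambda'z$ orthogonal to $\eta$. Since $\Lambda\,dz=d\eta-\Lambda'z\,dt$, the second fundamental form, written as a quadratic form, is
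\begin{equation}\label{alphaex}
\alpha=b\,\xi+d\Upsilon\,df=(b-\kappa\,dt^2)\,\xi+dt\;e\big(2\,d\eta+(\omega\eta-\zeta)\,dt\big).
\end{equation}

Therefore the forms $\la\beta,w\ra$ span the same space as $b$, $dt^2$ and the $dt\,dy_i$. The contractions of these $p+1$ forms with $\partial_t$ are linearly independent. So $g_\omega$ is non-degenerate, hence genuine, and $\A$ does not depend on $\omega$. The element of $\A$ that corresponds to $dt^2$ is a multiple of $dt\otimes\partial_{s_1}$, which is nilpotent. Thus $g_\omega$ is of kind (b).

Finally, the congruence class of $g_\omega$ determines $\|\alpha(X,X)\|^2$. By \eqref{alphaex} it determines the quadratic form $\|2\,d\eta+(\omega\eta-\zeta)\,dt\|^2$, whose mixed terms give $\omega(t)\eta$ for all $\eta$ in an open subset of $\mathbb{S}^{p-1}$. So it determines $\omega$.
\end{proof}

\section{Appendix}

We prove here the two general results on which Section \ref{seccomp} relies.

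\subsection{Splitting of a flat bilinear form}

The idea is to complete a family of linear maps to a commuting family of self-adjoint operators.

\begin{prop}\label{alg}
Let $\phi:V\times U\to E$ be a flat bilinear form with trivial right nullity, where $E$ is positive definite. Let $\B\subseteq\operatorname{Hom}(V,U)$ be a subspace such that $\phi(X,BY)=\phi(Y,BX)$ for all $B\in\B$. Assume that the image of some $B_0\in\B$ is a hyperplane $\ker\nu$, and that
$$\dim\{\nu\circ B:B\in\B\}\geq3 .$$
Then $U=U_1\oplus\cdots\oplus U_s$, where $\phi(V,U_i)\perp\phi(V,U_j)$ for $i\neq j$, and $\nu|_{U_i}\neq0$ for at least four indices. If the data depend smoothly on parameters, so does the decomposition, locally on an open dense subset.
\end{prop}
\begin{proof}
Let $\mathcal{P}$ be the span of the symmetric bilinear forms $\psi_{X,Y}(u,v)=\la\phi(X,u),\phi(Y,v)\ra$ on $U$. The expression $\psi_{X,Y}(BZ,B'Z')$ is symmetric in each of the pairs $(X,Y)$, $(X,Z)$ and $(Y,Z')$, and so in all four vectors. Thus
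\begin{equation}\label{psi}
\psi(BZ,B'Z')=\psi(BZ',B'Z),\qquad\psi\in\mathcal{P},\quad B,B'\in\B .
\end{equation}
The sum of the $\psi_{X,X}$ over a basis of $V$ is positive definite. Fix any positive definite $\psi\in\mathcal{P}$ as the inner product of $U$. Let $e$ be a unit normal to $\ker\nu$, and rescale $\nu$ so that $\nu(e)=1$.

If $B_0Z=0$, then \eqref{psi} gives first that $BZ=\nu(BZ)e$, and then that $\nu(BZ)\,\nu\circ B'=\nu(B'Z)\,\nu\circ B$. By the dimension hypothesis, $BZ=0$ for all $B$. So we can identify $V/\ker B_0$ with $\ker\nu$ through $B_0$, and write
$$Bx=S_Bx+\psi(a_B,x)e,\qquad x,\ S_Bx,\ a_B\in\ker\nu .$$
The map $B\mapsto a_B$ has rank at least three. Hence, for a generic basis $B_1,B_2,\ldots$ of $\B$, any three of the vectors $a_i=a_{B_i}$ are linearly independent. By \eqref{psi}, the operators $S_i=S_{B_i}$ are symmetric and
\begin{equation}\label{comm}
[S_i,S_j]=a_ja_i^t-a_ia_j^t .
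\end{equation}

Put $w_{ij}=S_ia_j-S_ja_i$, and view vectors as linear functions on $\ker\nu$. By \eqref{comm}, the Jacobi identity for $S_i,S_j,S_l$ is the identity of quadratic polynomials
$$w_{ij}\,a_l+w_{jl}\,a_i+w_{li}\,a_j=0 .$$
Take $i,j,l$ distinct. Restricting to $\{a_i=a_j=0\}$ we see that $w_{ij}=c_{ij}a_j-c_{ji}a_i$ for some numbers $c_{ij}$. The coefficient of $a_ja_l$ then gives $c_{ij}=c_{il}=:c_i$. Together with \eqref{comm}, this says that the self-adjoint operators
$$\hat S_{B_i}=\begin{pmatrix}S_i&a_i\\a_i^t&c_i\end{pmatrix}\quad\text{on}\quad U=\ker\nu\oplus\R e$$
commute. Extend $B\mapsto\hat S_B$ linearly, so that $B=\hat S_BB_0$. Let $U_1,\ldots,U_s$ be the joint eigenspaces, with projections $P_i$ and distinct weights $\lambda_i\in\B^*$. For $\nu_i=\nu\circ P_i$ we have
\begin{equation}\label{nu}
\nu\circ B=\sum_i\lambda_i(B)\,\nu_i\circ B_0,\qquad\sum_i\nu_i\circ B_0=0 .
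\end{equation}
Hence at least four of the $\nu_i$ are non-zero.

We claim that the decomposition does not depend on $\psi$. Suppose that $\upsilon\in U^*$ and $\lambda\in\B^*$ satisfy
\begin{equation}\label{eig}
\upsilon\circ B=\lambda(B)\,\upsilon\circ B_0,\qquad B\in\B .
\end{equation}
Then $\upsilon\circ(\hat S_B-\lambda(B)I)=\kappa(B)\nu$ for some $\kappa\in\B^*$, that is, $(\lambda_i-\lambda)\otimes(\upsilon\circ P_i)=\kappa\otimes\nu_i$ for all $i$. If $\kappa\neq0$, then $\lambda_i-\lambda\in\R\kappa$ whenever $\nu_i\neq0$. By \eqref{nu} all the forms $\nu\circ B$ would be proportional, which is false. So $\kappa=0$. The solutions of \eqref{eig} are therefore exactly the joint eigenvectors of the transposes of the $\hat S_B$. Since \eqref{eig} does not involve $\psi$, the claim follows.

Consequently, the $U_i$ are mutually orthogonal for every positive definite element of $\mathcal{P}$. These elements form a non-empty open subset of $\mathcal{P}$, so the $U_i$ are orthogonal for every $\psi_{X,Y}$, as required. If there are parameters, $\psi$ and the $B_i$ can locally be chosen smooth where $\dim\B$ is constant. Then the $\hat S_{B_i}$ are smooth, and so are their joint eigenspaces wherever $s$ is locally constant.
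\end{proof}

\subsection{A Cauchy problem for adapted frames}\label{seccauchy}

The equations below are a block version of those satisfied by the frame of an orthogonal coordinate system. Their reduction to a diagonal hyperbolic system is in the spirit of the work of DeTurck and Yang \cite{DY} on triply orthogonal systems.

\medskip

Let $\mathcal{I}\supseteq\{1,2,3,4\}$ be a finite set, let $N\subseteq\prod_{i\in\mathcal{I}}\R^{n_i}$ be open, with projections $t_i$, and let $M\subseteq N$ be a hypersurface. Let $\mathsf{G}$ be a Lie group of square matrices, whose rows and columns are divided in the same way into blocks indexed by $\mathcal{I}$. We allow $n_i=0$ and empty blocks. We assume that, for all $i$ and $j$, the Lie algebra $\mathfrak{g}$ is stable under the projection that keeps only the blocks $(i,j)$ and $(j,i)$. This holds for the general linear, orthogonal and Lorentz groups, and for the group of rigid motions.

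A map $\mathcal{F}$ from $M$ or from $N$ to $\mathsf{G}$ is \emph{adapted} if, for vectors $X$ tangent to its domain,
$$(\mathcal{F}^{-1}d\mathcal{F})_{ij}(X)=0\quad\text{whenever}\quad i\neq j,\quad dt_i(X)=0,\quad dt_j(X)=0 .$$

\begin{prop}\label{cauchy}
Assume that, for each $c\in\{1,2,3,4\}$, some coordinate field $\partial_c$ of the $c$-th factor is transversal to $M$. Then every adapted map $\mathcal{F}:M\to\mathsf{G}$ extends, near any point of $M$, to an adapted map on $N$.
\end{prop}
\begin{proof}
For all $i,j\in\mathcal{I}$, equal or not, choose $c(i,j)=c(j,i)\in\{1,2,3,4\}\setminus\{i,j\}$. We look for a $\mathfrak{g}$-valued $1$-form $\Theta$ on $N$. At the points of $M$ we define it by
$$\Theta|_{TM}=\mathcal{F}^{-1}d\mathcal{F},\qquad\Theta_{ij}(\partial_{c(i,j)})=0 .$$
By Lemma \ref{pde} we can extend it by solving, for all coordinate fields $X$,
\begin{equation}\label{evol}
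\partial_c\big(\Theta_{ij}(X)\big)=[\Theta(X),\Theta(\partial_c)]_{ij},\qquad c=c(i,j).
\end{equation}
By the assumption on $\mathfrak{g}$, this is a Cauchy problem for $\mathfrak{g}$-valued functions. Taking $X=\partial_c$ we see that $\Theta_{ij}(\partial_{c(i,j)})$ vanishes identically.

\emph{The form $\Theta$ is flat.} Let $\Omega=d\Theta+\Theta\wedge\Theta$. Equation \eqref{evol} says that $\Omega_{ij}(\partial_c,\cdot)=0$ for $c=c(i,j)$. As $\Omega$ also vanishes on $TM\times TM$, it is zero at the points of $M$. For coordinate fields $X,Y$, the Bianchi identity gives
$$\partial_c\big(\Omega_{ij}(X,Y)\big)=(\Omega\wedge\Theta-\Theta\wedge\Omega)_{ij}(\partial_c,X,Y).$$
Thus $\Omega=0$ by Lemma \ref{pde}, and $\mathcal{F}$ extends locally to $N$ with $\mathcal{F}^{-1}d\mathcal{F}=\Theta$.

\emph{The extension is adapted.} Call the function $\Theta_{ij}(X)$ \emph{forbidden} if $X$ is a coordinate field of the $l$-th factor and $i,j,l$ are distinct. We must show that all forbidden functions vanish. They vanish on $M$, since there $X$ is the sum of a multiple of $\partial_{c(i,j)}$ and a vector of $TM$ annihilated by $dt_i$ and $dt_j$.

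Let $\Theta_{ij}(X)$ be forbidden. Suppose that $d\in\{1,2,3,4\}\setminus\{i,j,l\}$ and that $\Theta_{ij}(\partial_d)$ vanishes identically. Then $\Omega=0$ gives
\begin{equation}\label{forb}
\partial_d\big(\Theta_{ij}(X)\big)=\sum_k\Big(\Theta_{ik}(X)\Theta_{kj}(\partial_d)-\Theta_{ik}(\partial_d)\Theta_{kj}(X)\Big).
\end{equation}
Every product on the right has a forbidden factor. Otherwise $k$ would belong to $\{i,l\}\cap\{j,d\}$ in the first product, or to $\{i,d\}\cap\{j,l\}$ in the second, and both sets are empty.

We use this twice. Consider first only the forbidden functions with $X\in\{\partial_1,\ldots,\partial_4\}$. Those with $l=c(i,j)$ are already known to vanish. For the others, \eqref{forb} holds with $d=c(i,j)$, and these equations form a closed linear homogeneous system. By Lemma \ref{pde}, $\Theta_{ij}(\partial_d)=0$ for all $i\neq j$ and all $d\in\{1,2,3,4\}\setminus\{i,j\}$.

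Now take an arbitrary forbidden function. Since there are four transversal fields, we can choose $d\notin\{i,j,l\}$, and \eqref{forb} holds by the previous step. So all the forbidden functions together satisfy a linear homogeneous system with zero initial values, and they vanish by Lemma \ref{pde}.
\end{proof}

\end{document}
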